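\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\Cz}{\mathcal{C}_0}
\newcommand{\RR}{\mathfrak{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Long exit times via an approximate martingale]{Long Exit Times near a Repelling Equilibrium via an Approximate Martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakhtin and Chen used Malliavin calculus to find the asymptotic probability that a diffusion with small noise stays near a repelling equilibrium for an unusually long time. We give a short proof of their theorem by applying It\^o's formula to one explicit Gaussian integral. We also correct the prefactor for a range of starting points far from the equilibrium.
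\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of the theorem of Bakhtin and Chen~\cite{BC} on the tails of exit times near a repelling equilibrium. Unlike the exponentially small probabilities of the Freidlin--Wentzell theory~\cite{FW}, these tails are powers of the noise strength. Estimates of this kind govern rare transitions in noisy heteroclinic networks, see~\cite{BPG20,BCPG}.

Consider the equation
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\eps\sigma(X_t)\,dW_t
\end{equation}
in $\R^d$, where the origin is an unstable zero of $b$ and $|X_0|$ is of order $\eps$. Let $\lam_1,\dots,\lam_d$ be the eigenvalues of $Db(0)$, with $\lam_1>0$ the leading one, and let $\tau$ be the exit time from a neighborhood of the origin. Kifer~\cite{Kifer} proved that $\tau$ grows like $\lam_1^{-1}\log\eps^{-1}$, and Day~\cite{Day} identified its fluctuations. Mikami~\cite{Mikami} studied longer stays. He conjectured that, for $\alpha>1/\lam_1$,
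\[
\Prob{\tau>\alpha\log\eps^{-1}}=\eps^{\beta(\alpha)+o(1)},\qquad
\beta(\alpha)=\sum_{j=1}^d\big((\alpha\operatorname{Re}\lam_j-1)\vee0\big),
\]
and proved this for $d=1$.

On the line, the exact prefactor was found by Bakhtin and Pajor-Gyulai, first with Malliavin calculus~\cite{BPG19} and then by an iterated pathwise comparison with a linear equation~\cite{BPG20}. In any dimension, for a smoothly linearizable field with $\lam_1>\dots>\lam_d>0$, the conjecture was proved in~\cite{BC}, with an explicit prefactor and a polynomial error for domains that are boxes in the linearizing coordinates. That proof bounds Malliavin derivatives up to order three and negative moments of the Malliavin determinant, applies a theorem of Bally and Caramellino on distances between densities, and iterates the outcome over several time intervals. The subsequent papers~\cite{BC2,BCPG} also rely on Malliavin calculus and iteration. We know of no other proof for $d\ge2$.

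Our argument runs as follows. For the linear equation with additive noise, the probability of surviving for a time $s$ from a point $y$ is close to a Gaussian integral $h(s,y)$ that solves the backward Kolmogorov equation exactly. Along the true diffusion, $h$ is a martingale up to a drift involving its first two derivatives. These derivatives are bounded by $h$ \emph{itself}, up to a logarithmic factor and a negligible remainder. So, as long as the diffusion is in a polynomially small neighborhood of the origin, the drift causes only a small \emph{relative} error, however large $\beta(\alpha)$ may be. We stop the process before it leaves this neighborhood, but late enough for its survival to be essentially decided. The proof needs neither the density of the diffusion nor an iteration. Its tools are It\^o's formula and the exponential martingale inequality.

Several ingredients are borrowed. The linearizing coordinates, Duhamel's formula and the limiting Gaussian vector are used as in~\cite{BC} and its predecessors, such as~\cite{Bakhtin}. Treating the motion outside a polynomially small neighborhood as deterministic is also a step in~\cite{BPG20}. Evaluating a solution of the backward equation of one process along another is a classical way to compare them, see for example~\cite{TT}. Our derivative bound is an elementary relative of Hamilton's estimates for the heat equation~\cite{Hamilton}. What we add is the observation that the last two devices can replace the density estimates and the iteration of~\cite{BC}.

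One point in the statement of~\cite{BC} needs a correction. The prefactor is naturally evaluated at the starting point written in linearizing coordinates, and in this form we prove the theorem for all initial conditions admitted there. In~\cite{BC} it is evaluated in the original coordinates. We prove that form too, for all eigenvalues and all $\alpha$ for which it is true. For the remaining ones, we prove it for $|X_0|\le\eps^{c}$ with $c>1/2$, and show by an example that it can fail farther out.

Section~\ref{sec:setting} contains the assumptions and the statements. In Section~\ref{sec:proof}, we deduce the results from two approximation lemmas, which are proved in Section~\ref{sec:approx}.

\section{Setting and main results}\label{sec:setting}

We make the following assumptions on~\eqref{eq:SDE}, all of which are implied by those of~\cite{BC}:
\begin{itemize}
\item $W$ is a standard Wiener process in $\R^n$, and its filtration satisfies the usual conditions;
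\item $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times n}$ are Lipschitz, and $\sigma(0)$ has rank $d$;
\item there are a matrix $\ab=\operatorname{diag}(\lam_1,\dots,\lam_d)$ with $\lam_1>\dots>\lam_d>0$, an open set $O\ni0$, and a $C^2$ diffeomorphism $f:O\to f(O)\subset\R^d$ such that
\begin{equation}\label{eq:conj}
f(0)=0,\qquad Df(0)=I,\qquad Df(x)b(x)=\ab f(x),\quad x\in O.
\end{equation}
\end{itemize}

The event of interest is $\{\tau>T\}$, where:
\begin{itemize}
\item $Q=\prod_{j=1}^d[L^j_-,L^j_+]\subset f(O)$ is a box with $L_-^j<0<L_+^j$, and $\RR=f^{-1}(Q)$;
\item $\tau=\inf\{t>0:X_t\notin\RR\}$;
\item $T=\alpha\log\eps^{-1}+r(\eps)$, with $\alpha\ge0$ and $r(\eps)=r(0)+\mathcal O(\eps^q)$ for some $q>0$.
\end{itemize}

The decay rate and the range of starting points depend on $\alpha$ as follows:
\begin{itemize}
\item we put $i=1+\#\{j:\lam_j\alpha>1\}$ and $k=\#\{j:\lam_j\alpha\ge1\}$, so that $k\in\{i-1,i\}$ and
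\[
\beta=\beta(\alpha)=\sum_{j\le k}(\lam_j\alpha-1);
\]
\item with the convention $\lam_{d+1}=0$, we call a function $K(\eps)\ge0$ \emph{admissible} if
\begin{equation}\label{eq:K}
\lim_{\eps\to0}\eps^{1-\lam_{k+1}\alpha}K(\eps)=0.
\end{equation}
\end{itemize}
Condition~\eqref{eq:K} is that of~\cite{BC} if $i\le d$, and is weaker if $i=d+1$. It always implies $\eps K(\eps)\to0$.

To define the prefactor, let $A=\sigma(0)\sigma(0)^\intercal$ and
\begin{equation}\label{eq:C}
\Cz=\int_0^\infty e^{-t\ab}Ae^{-t\ab}\,dt=\Big(\frac{A^{jl}}{\lam_j+\lam_l}\Big)_{j,l=1}^d .
\end{equation}
This matrix is positive definite. Let $Z$ be a centered Gaussian vector with covariance $\Cz$, independent of $W$, and let $g$ be its density. As in~\cite{BC}, we set
\begin{equation}\label{eq:psi}
\psi(x)=\Big(\prod_{j<i}(L_+^j-L_-^j)e^{-\lam_jr(0)}\Big)
\int_{E(x)}g(-x^1,\dots,-x^{i-1},z^i,\dots,z^d)\,dz^i\cdots dz^d,
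\end{equation}
where $E(x)=\R^{d-i+1}$ if $k=i-1$, and $E(x)=(e^{-\lam_ir(0)}[L^i_-,L^i_+]-x^i)\times\R^{d-i}$ if $k=i$. For $i=d+1$ the integral means $g(-x)$. Finally, let
\[
f_\eps(x)=\eps^{-1}f(\eps x),\qquad
p_0=\min\Big\{q,\ \frac{\lam_d}{3\lam_1},\ \lam_{i-1}\alpha-1\Big\}>0,
\]
where the last entry is omitted if $i=1$.

\begin{Th}\label{thm:main}
Let $X$ solve~\eqref{eq:SDE} with $X_0=\eps x$, let $K$ be admissible, and let $0<p<p_0$. Then, as $\eps\to0$,
\begin{equation}\label{eq:main}
\sup_{|x|\le K(\eps)}\big|\eps^{-\beta}\Prob{\tau>T}-\psi(f_\eps(x))\big|=o(\eps^p).
\end{equation}
Moreover,
\begin{equation}\label{eq:main-x}
\sup_{|x|\le K(\eps)}\big|\eps^{-\beta}\Prob{\tau>T}-\psi(x)\big|=o(\eps^p)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $k=0$ or $k=d$;
\item[(b)] $\lam_{k+1}\alpha>1/2$ and $p<2\lam_{k+1}\alpha-1$;
\item[(c)] $K(\eps)=\mathcal O(\eps^{-\gamma})$ for some $\gamma<1/2$, and $p<1-2\gamma$.
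\end{enumerate}
\end{Th}

Theorem~2.2 of~\cite{BC} asserts~\eqref{eq:main-x}, with some $p>0$, for all small boxes, all $\alpha$ and all admissible $K$. Cases (a) and (b) cover all the eigenvalues and all the $\alpha$ for which this assertion is true:

\begin{Prop}\label{prop:example}
Suppose that $0<k<d$ and $\lam_{k+1}\alpha\le1/2$. There are $C^\infty$ data $b,\sigma,f$ and an admissible $K$ such that~\eqref{eq:main-x} fails for every $p>0$ and every box $Q=[-L,L]^d$ with $0<L\le1$. If $\lam_{k+1}\alpha<1/2$, its left-hand side does not even tend to zero.
\end{Prop}

\begin{Rem}
\begin{enumerate}
\item For any given data, \eqref{eq:main} shows that~\eqref{eq:main-x} is equivalent to the bound $\Delta(\eps)=o(\eps^p)$ on the deterministic quantity
\[
\Delta(\eps)=\sup_{|x|\le K(\eps)}|\psi(f_\eps(x))-\psi(x)|.
\]
In the last estimate of~\cite[Section~3]{BC}, this difference is bounded by absorbing powers of the initial condition into a Gaussian factor. However, $\psi$ decays only in the first $k$ coordinates, and this is the source of the discrepancy.
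\item In~\cite{BC}, $b$ and $f$ are $C^5$, $\sigma$ is $C^3$, and $Q$ is sufficiently small. Theorem~\ref{thm:main} does not need these restrictions, and its exponent $p$ is explicit.
\end{enumerate}
\end{Rem}

\section{Proof of main results}\label{sec:proof}

Throughout, $\eps$ is sufficiently small and $|x|\le K(\eps)$. The constants $C,c>0$ may change from line to line, but they depend on neither $\eps$ nor $x$. We abbreviate
\[
\ell=\log\eps^{-1},\qquad \delta=\eps^{\lam_d/(3\lam_1)},\qquad m=\frac{\ell}{2\lam_1},
\]
so that
\begin{equation}\label{eq:scales}
\delta\ge\eps^{1/3},\qquad e^{-\lam_1m}=\eps^{1/2},\qquad e^{-\lam_dm}=\delta^{3/2}.
\end{equation}
Since $\eps K(\eps)\to0$, the point $X_0$ is interior to $\RR$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
|f_\eps(x)-x|\le C\eps|x|^2\le|x|/2.
\end{equation}
We may assume that $0\le T\le C\ell$. This is automatic if $\alpha>0$. If $\alpha=0$, we replace $r$ by $r\vee0$, which changes neither $\psi\equiv1$ nor $\Prob{\tau>T}$, because $\tau>0$.

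For $t\le\tau$, let $Y_t=\eps^{-1}f(X_t)$. It\^o's formula and~\eqref{eq:conj} give
\begin{equation}\label{eq:Y}
dY_t=\ab Y_t\,dt+F(\eps Y_t)\,dW_t+\eps G(\eps Y_t)\,dt,\qquad Y_0=f_\eps(x),
\end{equation}
where $F=(Df\,\sigma)\circ f^{-1}$ and $G^j=\frac12\tr(\sigma\sigma^\intercal\nabla^2f^j)\circ f^{-1}$. On $Q$, both functions are bounded and $F$ is Lipschitz, with $F(0)=\sigma(0)$.

The proof is built on the boxes and the function
\[
B_s=\eps^{-1}e^{-s\ab}Q,\qquad h(s,y)=\Prob{y+Z\in B_s},\qquad s\in\R,\ y\in\R^d.
\]
The boxes decrease as $s$ grows. We have $Y_t\in B_0$ for $t\le\tau$, and $Y_\tau\in\partial B_0$ if $\tau<\infty$. We stop the process at the time
\[
\theta=\inf\{t\in[0,\tau]:|\eps Y_t|\ge\delta\}\wedge\big((T-m)\vee0\big).
\]
As $\delta$ is smaller than the distance from $0$ to $\partial Q$, we have $\theta\le T\wedge\tau$.

The first lemma says that survival up to time $T$ is essentially decided at time $\theta$. The second says that, until then, $h$ is a martingale up to a small relative error.

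\begin{Lemma}\label{lem:exit}
We have
\[
\EE\,h(T+\delta-\theta,Y_\theta)-Ce^{-c\ell^2}\le\Prob{\tau>T}\le\EE\,h(T-\delta-\theta,Y_\theta)+Ce^{-c\ell^2}.
\]
\end{Lemma}

\begin{Lemma}\label{lem:mart}
For $T'=T\pm\delta$, we have
\[
\big|\EE\,h(T'-\theta,Y_\theta)-h(T',Y_0)\big|\le C\delta\ell^3\,h(T',Y_0)+Ce^{-c\ell^2}.
\]
\end{Lemma}

We postpone their proofs to Section~\ref{sec:approx}. Note that $e^{-c\ell^2}$ is smaller than every power of $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that
\begin{equation}\label{eq:gauss}
|\eps^{-\beta}h(T\pm\delta,y)-\psi(y)|\le C\eps^{p_0},\qquad |y|\le2K(\eps).
\end{equation}
Put $\rho_\eps=r(\eps)\pm\delta$. The $j$th side of $B_{T\pm\delta}$ is $I_j=\eps^{\lam_j\alpha-1}e^{-\lam_j\rho_\eps}[L^j_-,L^j_+]$. If $j>k$, both endpoints of $I_j$ have absolute value at least $c\eps^{\lam_{k+1}\alpha-1}$. This exceeds $2K(\eps)+\ell$, by~\eqref{eq:K} and $\lam_{k+1}\alpha<1$. So $y^j+Z^j\in I_j$ for all $j>k$ whenever $|Z|\le\ell$, and
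\begin{equation}\label{eq:drop}
\big|h(T\pm\delta,y)-\Prob{y^j+Z^j\in I_j\text{ for all }j\le k}\big|\le Ce^{-c\ell^2}.
\end{equation}
For $k=0$ this proves~\eqref{eq:gauss}, since then $\beta=0$ and $\psi\equiv1$. For $k\ge1$, let $g_k$ be the density of $(Z^1,\dots,Z^k)$, and define, for $\rho\in\R$ and $u\in[0,1]^k$,
\begin{equation}\label{eq:Psi}
\Psi(\rho,u,y)=e^{-(\lam_1+\dots+\lam_k)\rho}\int_{\prod_{j\le k}[L^j_-,L^j_+]}
g_k\Big(\big(u^je^{-\lam_j\rho}v^j-y^j\big)_{j\le k}\Big)\,dv.
\end{equation}
By a linear change of variables, the probability in~\eqref{eq:drop} equals $\eps^\beta\Psi(\rho_\eps,u_\eps,y)$, where $u_\eps^j=\eps^{\lam_j\alpha-1}$. Similarly, \eqref{eq:psi} reads $\psi(y)=\Psi(r(0),u_0,y)$, where $u_0^j=0$ for $j<i$, and $u^i_0=1$ if $k=i$. Since $g_k$ and $\nabla g_k$ are bounded, $\Psi$ is bounded and Lipschitz on $[r(0)-1,r(0)+1]\times[0,1]^k\times\R^d$. As $|\rho_\eps-r(0)|+|u_\eps-u_0|\le C\eps^{p_0}$, we obtain~\eqref{eq:gauss}. We also see that $\psi$ is bounded and Lipschitz.

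By~\eqref{eq:taylor}, we can apply~\eqref{eq:gauss} to $y=Y_0$. Together with the two lemmas, it yields
\[
\big|\eps^{-\beta}\Prob{\tau>T}-\psi(Y_0)\big|\le C\big(\eps^{p_0}+\delta\ell^3+\eps^{-\beta}e^{-c\ell^2}\big)\le C\eps^{p_0}\ell^3,
\]
which proves~\eqref{eq:main}.

For~\eqref{eq:main-x}, it remains to bound $\Delta(\eps)$. By~\eqref{eq:taylor}, $\Delta(\eps)\le C\eps K(\eps)^2$. This settles (c), and also (b), where~\eqref{eq:K} allows us to take $\gamma=1-\lam_{k+1}\alpha$. If $k=0$, then $\Delta(\eps)=0$. If $k=d$, then~\eqref{eq:Psi} shows that $|\nabla\psi(y)|\le Ce^{-c|y|^2}$. By~\eqref{eq:taylor}, the segment from $x$ to $f_\eps(x)$ lies in $\{|y|\ge|x|/2\}$, so $\Delta(\eps)\le C\eps\sup_x|x|^2e^{-c|x|^2}\le C\eps$. This settles (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $e_1,\dots,e_d$ be the standard basis. Take $\sigma=I$ and
\[
f(x)=x+(x^d)^2e_1,\qquad b(x)=\ab x+(\lam_1-2\lam_d)(x^d)^2e_1,
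\]
with $b$ cut off smoothly outside $O=f^{-1}((-2,2)^d)$. Then~\eqref{eq:conj} holds. Let $\eta=1$ if $\lam_{k+1}\alpha<1/2$, and $\eta=1/\ell$ otherwise. For $x_\eps=e_1+\sqrt{\eta/\eps}\,e_d$, the function $K(\eps)=|x_\eps|$ is admissible, and $f_\eps(x_\eps)=x_\eps+\eta e_1$.

Since $k<d$, the function $\psi$ does not depend on $x^d$. Since $k\ge1$ and $\Cz$ is diagonal, $\phi(v)=\psi(ve_1)$ is a positive multiple of $e^{-\lam_1v^2}$ if $\lam_1\alpha>1$, and of $\int_{-L'}^{L'}e^{-\lam_1(z-v)^2}dz$ with $L'=Le^{-\lam_1r(0)}$ if $\lam_1\alpha=1$. In both cases $\phi'<0$ on $[1,2]$. Hence $\Delta(\eps)\ge\phi(1)-\phi(1+\eta)\ge c\eta$, and both claims follow from~\eqref{eq:main}.
\end{proof}

\section{Approximations}\label{sec:approx}

\subsection{Proof of Lemma~\ref{lem:exit}}
We use the exponential martingale inequality \cite[Problem~12.10]{Bass}: if $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_\infty\le v$ for a constant $v>0$, then $\Prob{\sup_t|M_t|\ge a}\le2e^{-a^2/(2v)}$ for all $a>0$.

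Duhamel's formula for~\eqref{eq:Y} gives
\[
e^{-(T\wedge\tau-\theta)\ab}\,Y_{T\wedge\tau}=Y_\theta+\zeta,\qquad
\zeta=\int_\theta^{T\wedge\tau}e^{-(t-\theta)\ab}\big(F(\eps Y_t)\,dW_t+\eps G(\eps Y_t)\,dt\big).
\]
Put $s=T-\theta\ge0$. If $\tau>T$, then $Y_\theta+\zeta\in B_s$. If $\tau\le T$, then $Y_\theta+\zeta$ lies on the boundary of the box $B_{\tau-\theta}\supset B_s$. Therefore
\begin{equation}\label{eq:sandwich}
Y_\theta+\zeta\in\Int B_s\quad\Longrightarrow\quad\tau>T\quad\Longrightarrow\quad Y_\theta+\zeta\in B_s.
\end{equation}

Since $F$ and $G$ are bounded and all $\lam_j$ are positive, each coordinate of $\zeta$ is the sum of a stochastic integral with quadratic variation at most $C$ and a term bounded by $C\eps$. So the event $\Gamma=\{|\zeta|\le\ell,\ |Z|\le\ell\}$ has probability at least $1-Ce^{-c\ell^2}$. We claim that, on $\Gamma$,
\begin{equation}\label{eq:claim}
Y_\theta+Z\in B_{s+\delta}\quad\Longrightarrow\quad\tau>T\quad\Longrightarrow\quad Y_\theta+Z\in B_{s-\delta}.
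\end{equation}

Suppose first that $s\le m$. By~\eqref{eq:scales}, corresponding faces of the nested boxes $B_{s+\delta}\subset B_s\subset B_{s-\delta}$ are separated by at least
\[
\eps^{-1}|L^j_\pm|e^{-\lam_js}(1-e^{-\lam_j\delta})\ge c\eps^{-1/2}\delta\ge c\eps^{-1/6}>2\ell\ge|\zeta-Z|,
\]
so~\eqref{eq:claim} follows from~\eqref{eq:sandwich}.

Suppose now that $s>m$. Then $\theta<T-m$, and so $|Y_\theta|\ge\delta/\eps$. By~\eqref{eq:scales}, every point of $B_m$ has norm at most $C\delta^{3/2}/\eps<\delta/\eps-\ell$. Thus neither $Y_\theta+Z$ nor $Y_\theta+\zeta$ belongs to $B_m\supset B_s\supset B_{s+\delta}$. In view of~\eqref{eq:sandwich}, both premises in~\eqref{eq:claim} are false, and the claim holds again.

As $Z$ is independent of $(\theta,Y_\theta)$, we have $\Prob{Y_\theta+Z\in B_{s\pm\delta}}=\EE\,h(T\pm\delta-\theta,Y_\theta)$. Taking probabilities in~\eqref{eq:claim} finishes the proof. \qed

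\subsection{Proof of Lemma~\ref{lem:mart}}
Since $g$ is even,
\begin{equation}\label{eq:h}
h(s,y)=\int_{B_s}g(y-w)\,dw=\int_{B_0}e^{-s\tr\ab}\,g(y-e^{-s\ab}w)\,dw.
\end{equation}
In particular, $h$ is smooth. Writing $\nabla$ for the gradient in $y$, we claim that, for all $s\in\R$ and $y\in\R^d$,
\begin{gather}
\partial_sh=\langle\ab y,\nabla h\rangle+\tfrac12\tr(A\nabla^2h),\label{eq:pde}\\
|\nabla h|+|\nabla^2h|\le C\ell^2h+Ce^{-c\ell^2}.\label{eq:self}
\end{gather}
Both follow from the formulas
\[
\nabla g(z)=-g(z)\,\Cz^{-1}z,\qquad \nabla^2g(z)=g(z)\big(\Cz^{-1}zz^\intercal\Cz^{-1}-\Cz^{-1}\big).
\]
Indeed, $A=\ab\Cz+\Cz\ab$ by~\eqref{eq:C}, so $\frac12\tr(A\nabla^2g)=-\langle\ab z,\nabla g\rangle-g\tr\ab$. For $z=y-e^{-s\ab}w$ we have $\partial_sz=\ab(y-z)$, and hence
\begin{align*}
\partial_s\big(e^{-s\tr\ab}g(z)\big)&=e^{-s\tr\ab}\big(\langle\ab(y-z),\nabla g(z)\rangle-g(z)\tr\ab\big)\\
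&=e^{-s\tr\ab}\big(\langle\ab y,\nabla g(z)\rangle+\tfrac12\tr(A\nabla^2g(z))\big).
\end{align*}
Integrating over $w\in B_0$ gives~\eqref{eq:pde}. Differentiating the first integral in~\eqref{eq:h} gives
\[
|\nabla h|+|\nabla^2h|\le C\,\EE\big[(1+|Z|^2)\mathbf 1_{\{y+Z\in B_s\}}\big].
\]
The event $\{|Z|\le\ell\}$ contributes at most $C\ell^2h$, and its complement at most $Ce^{-c\ell^2}$. This is~\eqref{eq:self}.

Now apply It\^o's formula to $H_t=h(T'-t\wedge\theta,Y_{t\wedge\theta})\in[0,1]$. The stochastic integral has a bounded integrand, so its mean is zero. By~\eqref{eq:Y} and~\eqref{eq:pde},
\[
\EE H_t-H_0=\EE\int_0^{t\wedge\theta}\Big(\tfrac12\tr\big((FF^\intercal-A)\nabla^2h\big)+\eps\langle G,\nabla h\rangle\Big)\,du,
\]
where $F,G$ are evaluated at $\eps Y_u$ and the derivatives of $h$ at $(T'-u,Y_u)$. For $u<\theta$ we have $|\eps Y_u|<\delta$, so $|FF^\intercal-A|+\eps|G|\le C\delta$. Let $D=\sup_{t\le T}|\EE H_t-H_0|\le1$. Using~\eqref{eq:self} and $T\le C\ell$, we get
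\[
D\le C\delta\int_0^T\big(\ell^2\,\EE H_u+e^{-c\ell^2}\big)\,du\le C\delta\ell^3(H_0+D)+Ce^{-c\ell^2}.
\]
Since $\delta\ell^3\to0$, this implies $D\le C\delta\ell^3H_0+Ce^{-c\ell^2}$. The lemma follows, because $H_0=h(T',Y_0)$ and $H_T=h(T'-\theta,Y_\theta)$. \qed

\end{document}
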